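\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\Au}{\mathrm{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Pivotal Firms:\\How Self-Fulfilling Automation Unravels\\in Large Finite Economies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In dynamic big-push models, the same inherited workforce can lead to recovery or to an automation cascade, depending on what a continuum of firms expects. We ask which paths survive when firms are many but finite and see one another reorganize. Under an explicit condition on profit margins, only the best one does. With a small amount of exogenous turnover, every firm in every perfect public equilibrium keeps or rebuilds its team wherever recovery is a strict perfect-foresight path. The result holds at fixed discount and revision rates. It allows switching costs, asymmetric strategies, and punishments, and it uses no aggregate shocks. Firms have negligible influence on average, but each is pivotal at the edge of the region where recovery is assured, and that edge retreats one firm at a time. For symmetric Markov equilibria without switching costs, we find the exact boundary: apart from equality cases, one inequality determines whether pessimism can fulfill itself. When it cannot, history decides whether the economy recovers, and recovery needs no coordination of expectations.
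\end{abstract}

\noindent\textbf{Keywords:} big push, automation, history versus expectations, equilibrium selection, large games.

\section{Introduction}

An accounting office that has replaced its specialists with a model would hire them back if its local market recovered. The market would recover if other firms hired theirs back, because their payrolls finance its sales. \citet{banerjee2026} show that this demand link produces a reverse big push: universal automation can be an equilibrium although every firm earns more when all retain teams. When firms reorganize at staggered dates, an interval of inherited workforces supports both a recovery and a cascade, and beliefs determine which occurs.

That conclusion belongs to a long line of work on coordination failure \citep{murphy1989,krugman1991,matsuyama1991,matsui1995}, and it invites an old objection. If firms move one at a time, observe each other, and all prefer recovery, why does nobody lead? The standard answer is that each firm is too small to matter, and the models build this answer in by assuming a continuum. Whether self-fulfilling pessimism is an equilibrium of the large finite economy that the continuum represents is a separate question.

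We show that it often is not. We keep the payoffs, revision opportunities, and switching costs of the continuum model, replace the continuum by $N$ firms, and add a small rate of exogenous turnover. Let $\beta$ be the ratio of an automated firm's operating margin to that of a firm with a team. Our main theorem assumes that a cascade is not self-fulfilling in the continuum when a share $\beta$ of firms still have teams. It concludes that, in large finite economies, \emph{every} equilibrium has every firm choose a team at every share from which recovery is a strict perfect-foresight path. The interval of indeterminacy collapses to its lower end. The cascade disappears even where it is a strict equilibrium of the continuum model, and even where small aggregate shocks would select it.

The reason is that pessimism needs a boundary. Suppose recovery is assured once $K+1$ firms have teams. With $K$ teams, any automated firm can start the recovery by itself, so each does when it gets the chance. A firm with a team then knows that, if it holds on, the next mover starts the recovery with probability at least $1-K/N$. If it automates and sets off a slump, it bears at least a fraction $\beta$ of the loss that the slump inflicts on a team. When $K/N\leq\beta$, it holds on. Recovery is therefore assured with $K$ teams, and the argument repeats. The difficulty is to repeat it a number of times proportional to $N$, against arbitrary threats and rewards, without accumulating error.

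We next determine when pessimism survives. For symmetric Markov equilibria without switching costs, we give a necessary and sufficient condition, apart from equality cases, for any strength of spillovers. In the fixed-wage benchmark the answer is especially simple, and it extends to strategies that depend on the whole aggregate history. Under a mild lower bound on $\beta$, expectations decide between the two paths only if a cascade could begin when \emph{every} firm still has its team.

These results depend on firms seeing individual reorganizations promptly and exactly. They show that, under our conditions, large numbers alone do not support the expectations trap. An account of the trap must also say why firms cannot lead.

\subsection{Related literature}

The idea that sequential moves generate a bandwagon is due to \citet{farrell1985}, whose firms make irreversible choices. With irreversible investment, \citet{gale1995} obtains efficiency for a fixed number of players as periods become short, and delays proportional to that number when the period length is fixed. With reversible choices, \citet{lagunoff1997} prove efficiency for patient players with identical payoffs; when payoffs differ enough, a folk theorem applies instead \citep{dutta1995}. \citet{ambrus2015} give conditions under which Markov play is eventually absorbed in the Pareto-dominant outcome, with an exact characterization for two players. \citet{calcagno2014} compare players' losses from a commonly preferred outcome and argue backward from a deadline. Our induction draws on these ideas. It has no deadline, holds the discount rate fixed as the population grows, and determines the whole transition path.

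The established ways of resolving indeterminacy in large populations lead to different criteria. Aggregate shocks select by a dynamic form of risk dominance \citep{frankel2000,burdzy2001}. The closest study of finite populations is \citet{iijima2025}. Their agents see noisy signals of the population state and become almost negligible, and in binary coordination games patient agents with precise signals choose the risk-dominant action. We study exact observation, under which a firm can remain pivotal however large the economy is.

The same question is the selection problem of mean field games. Limits of finite-player equilibria are, in a weak sense, equilibria of the continuum \citep{lacker2020}, but which continuum equilibria are limits is largely open \citep{cecchin2026}. The optimizer of a potential is selected in a two-state example \citep{cecchin2019} and, from generic initial conditions, in a class of games with complementarities and open-loop strategies \citep{daudin2026}. We obtain a selection theorem for all history-dependent public equilibria of an infinite-horizon game. Our lemma that most firms act as price takers adapts the negligibility arguments of \citet{green1980}, \citet{fudenberg1998}, and \citet{alnajjar2000}, using a change of measure as in \citet{lacker2020} and \citet{hajek2019}.

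Section~\ref{sec:model} describes the economy, and Section~\ref{sec:main} states the main theorem. Section~\ref{sec:exact} characterizes when pessimism survives. Section~\ref{sec:welfare} covers welfare and heterogeneous firms. The remaining proofs are in the e-companion.

\section{Firms, turnover, and observation}
\label{sec:model}

\subsection{Profits}

A firm operates with a human team (mode $\HH$) or is automated (mode $\Au$); $\bar a$ denotes the mode other than $a$. When a share $x$ of firms have teams, mode $a$ earns flow profit $\pi_a(x)$. Firms discount at rate $r>0$ and receive revision opportunities at independent Poisson rate $\rho>0$. A revising firm can switch to mode $a$ at cost $F_a\geq0$. The following assumption is maintained throughout.

\begin{assumption}[Complementarity and spillovers]
\label{ass:main}
The functions $\pi_\HH$ and $\pi_\Au$ are Lipschitz on $[0,1]$, and $G=\pi_\HH-\pi_\Au$ is strictly increasing. For a given $\beta\in[0,1)$, the function $\pi_\Au-\beta\pi_\HH$ is nondecreasing.
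\end{assumption}

Since $\pi_\Au-\beta\pi_\HH=(1-\beta)\pi_\Au-\beta G$, both profits are nondecreasing in $x$. A contraction costs an automated firm at least a fraction $\beta$ of what it costs a team.

In the economy of \citet{banerjee2026},
\[
\pi_\HH(x)=b_\HH M(x)-\ell w(x),\qquad \pi_\Au(x)=b_\Au M(x)-(1-d)\ell w(x).
\]
Here $M$ is market size, the wage $w\geq0$ is nondecreasing, $0<b_\Au<b_\HH$ are operating margins, and automation displaces a share $d$ of a team of size $\ell$. Their coordination case has $G$ strictly increasing, $G(0)<0<G(1)$, and $\pi_\Au\geq0$. As in their analysis, we take owners to live outside the region when switching costs are positive.

\begin{lemma}[The margin ratio]
In that coordination case, Assumption~\ref{ass:main} holds with $\beta=b_\Au/b_\HH$, and $\beta>1-d$.
\end{lemma}

\begin{proof}
We have $\pi_\Au-\beta\pi_\HH=[\beta-(1-d)]\ell w$. At $x=0$ the left side equals $(1-\beta)\pi_\Au(0)-\beta G(0)>0$. The bracket is therefore positive, and the difference is nondecreasing.
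\end{proof}

\subsection{The continuum benchmark}

From a share $x$, the \emph{recovery path} is $x^\HH_t=1-(1-x)e^{-\rho t}$ and the \emph{automation path} is $x^\Au_t=xe^{-\rho t}$. Define
\begin{equation}
\Phi_a(x)=\int_0^\infty e^{-(r+\rho)t}G(x^a_t)\,dt,\qquad
\Pi_a(x)=\int_0^\infty e^{-rt}\pi_a(x^a_t)\,dt,
\end{equation}
and the gains from a team net of switching costs,
\begin{equation}
\Psi_\HH(x)=\Phi_\HH(x)-\frac{rF_\HH}{r+\rho},\qquad
\Psi_\Au(x)=\Phi_\Au(x)+\frac{rF_\Au}{r+\rho}.
\end{equation}
Both gains are continuous and strictly increasing. With a continuum of firms and an interior share, recovery is a perfect-foresight equilibrium exactly when $\Psi_\HH(x)\geq0$, and automation exactly when $\Psi_\Au(x)\leq0$ \citep[Proposition~5]{banerjee2026}. Write $x^E_\HH$ and $x^E_\Au$ for the zeros of these gains when they exist. Both paths are equilibria on $[x^E_\HH,x^E_\Au]$. This interval depends on profits only through $G$, so $\beta$ plays no role in it.

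\subsection{Equilibrium with finitely many firms}

There are $N$ firms. The \emph{count} is the number in mode $\HH$, and $X$ is the count divided by $N$. In addition to its chosen switches, each firm changes mode exogenously, at no cost, at rate $\eps\in(0,1)$: a team quits, or a new owner installs one. Everyone observes who switches and when. Revision opportunities and the cause of a switch are private.

A history $h$ lists the initial modes, the current date, and the past switches in order, with their dates and firms. Let $a_i(h)$ be firm $i$'s mode, $h^i$ the history with a switch by $i$ added at the current date, and $h_t$ the history $t$ units of time after $h$. A strategy is a Borel function $\sigma_i(h)\in[0,1]$, the probability of switching at a revision opportunity. Firm $i$ thus switches with intensity $\lambda_i=\eps+\rho\sigma_i$ and earns
\[
V_i(h)=\E_h\int_0^\infty e^{-rt}\bigl[\pi_{a_i}(X)-\rho\sigma_iF_{\bar a_i}\bigr](h_t)\,dt.
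\]

\begin{definition}
A strategy profile is an \emph{equilibrium} if, for every firm and history,
\begin{equation}
\sigma_i(h)\in\arg\max_{s\in[0,1]}s\bigl[V_i(h^i)-F_{\bar a_i(h)}-V_i(h)\bigr].
\label{eq:eq}
\end{equation}
It is \emph{anonymous} if all firms use one rule that depends only on the firm's current mode and the history of the count. It is \emph{Markov} if that common rule depends only on the current mode and count.
\end{definition}

This is perfect public equilibrium. Strategies may be asymmetric, use dates and past switches as sunspots, and single out firms for reward or punishment.

A statement holds \emph{in large economies} if there are $\bar\eps>0$ and $m<\infty$ such that it holds whenever $\eps<\bar\eps$ and $N\geq\eps^{-m}$. In particular, it holds for each small turnover rate once $N$ is large. A quantity \emph{vanishes} if, for each $\eta>0$, it is below $\eta$ in large economies, uniformly over the equilibria and histories considered. The share \emph{follows} the path $x^a$ started at $X(h)$ if $\E_h\sup_{t\leq T}|X_t-x^a_t|$ vanishes for every $T$.

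\section{Leadership and recovery}
\label{sec:main}

We first record what carries over from the continuum.

\begin{proposition}[Existence and bounds]
\label{prop:basic}
A Markov equilibrium exists for every $N$ and $\eps$. Let $x_0\in[0,1)$.
\begin{enumerate}
\item If $\Psi_\HH(x_0)>0$, large economies have a Markov equilibrium in which every revising firm chooses $\HH$ whenever $X\geq x_0$.
\item If $\Psi_\HH(x_0)<0$, no equilibrium recovers from $X\leq x_0$: the expected rise $\E_h\sup_{t\leq T}(X_t-X_0)$ vanishes for every $T$. With zero switching costs, the share follows the automation path.
\item If $\Psi_\Au(1)<0$, always choosing $\Au$ is an equilibrium of large economies.
\end{enumerate}
\end{proposition}

Optimism thus always survives. Say that \emph{recovery is certain from $x_0$} in a class of equilibria if, in large economies, every equilibrium in the class has every revising firm choose $\HH$ with probability one at every history with $X\geq x_0$. The share then follows the recovery path from each such history (Lemma~\ref{lem:paths}).

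\begin{theorem}[Unraveling]
\label{thm:main}
Suppose $\Psi_\Au(\beta)>0$. Then, in the class of all equilibria, recovery is certain from every $x_0\in[0,1)$ with $\Psi_\HH(x_0)>0$.
\end{theorem}

In the automation economy, the hypothesis reads $x^E_\Au<b_\Au/b_\HH$. It strengthens the condition $x^E_\Au<1$ under which \citet{banerjee2026} obtain their interior expectations interval, and the difference is small when the two margins are close. With zero switching costs, Theorem~\ref{thm:main} and Proposition~\ref{prop:basic} determine the outcome from every share except $x^E_\HH$. The economy recovers above that share and automates below it.

For example, let $G(x)$ be a positive multiple of $x-0.45$, with $\rho=2r$, zero switching costs, and $b_\Au/b_\HH=0.8$. The continuum has both paths on $[1/12,3/4]$. Myopic firms tip at $0.45$, and the small-shock criterion of \citet{frankel2000} puts the tipping point at $1/4$. Large finite economies tip at $1/12$ in every equilibrium.

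Turnover makes the average firm's influence on the market vanish, which is why the continuum's incentive conditions still bind in Proposition~\ref{prop:basic}. But that average is taken over time. The economy passes through any particular count almost instantly, so a firm is unlikely to move there. A firm that does move there knows it, and its choice can change the entire future.

\section{When pessimism survives}
\label{sec:exact}

\subsection{Markov equilibria}

Define the \emph{leadership gain}
\begin{equation}
\Lambda(x)=(1-x)\bigl[\Pi_\HH(x)-\Pi_\Au(x)\bigr]+x\,\Phi_\Au(x).
\end{equation}
It is the return to choosing a team at a tipping point located at $x$. With probability $1-x$ the next mover rebuilds, and the firm has turned a collapse into a recovery. With probability $x$ the next mover automates, and the firm carries a team into the collapse.

\begin{theorem}[The boundary of self-fulfilling automation]
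\label{thm:markov}
Suppose switching costs are zero, $x_0\in(0,1)$, and $\Phi_\HH(x_0)>0$.
\begin{enumerate}
\item If $\Lambda>0$ on $[x_0,1]$, recovery is certain from $x_0$ in Markov equilibria.
\item If $\Lambda<0$ somewhere on $[x_0,1]$, large economies have a Markov equilibrium in which the share follows the automation path from every $X\leq x_0$.
\end{enumerate}
\end{theorem}

Small aggregate shocks select according to the sign of $(1-x)\Phi_\HH+x\Phi_\Au$ \citep{frankel2000}. The leadership gain adds the term $(1-x)[\Pi_\HH-\Phi_\HH-\Pi_\Au]$. The bracket is what a currently automated firm gains when collapse is replaced by recovery. A price taker ignores this amount, and a pivotal firm counts it.

\begin{corollary}[The margin ratio is sharp]
\label{cor:sharp}
For every $0\leq\beta<\beta'\leq1$, Theorem~\ref{thm:main} becomes false if its hypothesis is replaced by $\Psi_\Au(\beta')>0$.
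\end{corollary}

\subsection{Anonymous equilibria}

When strategies depend on the aggregate history but do not single out firms, weak spillovers can suffice, with or without switching costs. Write $[z]_+=\max\{z,0\}$ and $\omega(x)=[x-\beta]_+/(1-\beta)$.

\begin{proposition}[Unraveling with weak spillovers]
\label{prop:anon}
Let $x_0\in[0,1)$ satisfy $\Psi_\HH(x_0)>0$. Recovery is certain from $x_0$ in anonymous equilibria if
\begin{equation}
\Omega(x)\equiv[1-\omega(x)]\bigl[\Psi_\HH(x)+F_\HH+F_\Au\bigr]+\omega(x)\Psi_\Au(x)>0
\quad\text{on }[x_0,1].
\end{equation}
\end{proposition}

With a fixed wage and outside owners, the gain $G$ is affine, and this condition yields a dichotomy.

\begin{corollary}[History or expectations]
\label{cor:dichotomy}
Let $G$ be affine, and let $x_0\in[0,1)$ satisfy $\Psi_\HH(x_0)>0$. Suppose either that $\Psi_\HH(\beta)\geq0$, or that switching costs are zero and $\beta\geq r/(r+\rho)$.
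\begin{enumerate}
\item If $\Psi_\Au(1)>0$, recovery is certain from $x_0$ in anonymous equilibria.
\item If $\Psi_\Au(1)<0$, both paths are followed in Markov equilibria from every $X\geq x_0$.
\end{enumerate}
\end{corollary}

With a discount rate of five percent and a revision every two years on average, $r/(r+\rho)=1/11$. Without switching costs, the dichotomy then holds whenever the automated margin is at least one eleventh of the team's margin.

\section{Welfare and extensions}
\label{sec:welfare}

\subsection{Efficiency and policy}

\begin{corollary}[Efficiency]
\label{cor:efficient}
Suppose $\Psi_\HH(x_0)>0$ and recovery is certain from $x_0<1$ in a class of equilibria. In that class, at histories with $X\geq x_0$, the gap between a firm's equilibrium payoff and its highest payoff under any strategy profile vanishes.
\end{corollary}

In the automation economy, workers' rents are nondecreasing in $x$, so the selected path is also the best one for them. Under the hypothesis of Theorem~\ref{thm:main}, the case for intervention is confined to shares from which recovery is not a strict equilibrium.

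At those shares, consider a constant flow payment $s\geq0$ to teams that leaves local demand unchanged. It raises $\Psi_\HH$ and $\Psi_\Au$ by $s/(r+\rho)$ and preserves Assumption~\ref{ass:main}. Any such payment that makes recovery a strict perfect-foresight path therefore makes it certain.

\subsection{Heterogeneous firms}

Let firms belong to a fixed finite set of types, each with its own profits and switching costs and each satisfying Assumption~\ref{ass:main} with the same $\beta$. Suppose their functions $\pi_\HH$ are increasing affine transformations of one another. This covers a fixed-wage economy with outside owners in which firms differ in margins, overhead paid outside the region, and reorganization costs.

\begin{proposition}[Heterogeneity]
\label{prop:hetero}
If $x_0\in[0,1)$ and every type has $\Psi_\Au(\beta)>0$ and $\Psi_\HH(x_0)>0$, recovery is certain from $x_0$ in the class of all equilibria.
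\end{proposition}

\section{Conclusion}

A firm can be negligible on average and decisive at a tipping point. When a slump hurts automated firms enough, the firms at the tipping point choose recovery, and they push that point down until recovery ceases to be privately profitable. The continuum model misses this force because its equilibria depend only on the difference between the two modes' profits.

Three questions remain open. Our exact characterization covers Markov equilibria without switching costs; for wider classes we have sufficient conditions and the dichotomy of Corollary~\ref{cor:dichotomy}. With switching costs, we do not determine whether an economy that cannot recover keeps its remaining teams. Finally, we do not know how much observation noise or aggregate risk the argument tolerates at a given number of firms. The answer would show how transparent a market must be for its firms to lead it out of a trap.

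\clearpage
\setcounter{section}{0}
\setcounter{equation}{0}
\setcounter{lemma}{0}
\renewcommand{\thesection}{EC.\arabic{section}}
\renewcommand{\theequation}{EC.\arabic{equation}}
\renewcommand{\thelemma}{EC.\arabic{lemma}}

\section*{E-Companion: Proofs}

\section{Paths and payoffs}

Fix a sequence of economies with $\eps\to0$ and $N\eps^m\to\infty$ for every $m$, together with a strategy profile in each. It suffices to prove our statements eventually along every such sequence. Indeed, a statement that does not hold in large economies has counterexamples with $\eps_n<1/n$ and $N_n\geq\eps_n^{-n}$, and these form such a sequence.

Terms written $o(1)$ tend to zero uniformly over the histories, counts, firms, and deviations under discussion. Constants $C$ and $C_T$ do not depend on $N$ or $\eps$. Since flows are bounded, an estimate valid on every $[0,T]$ passes to discounted integrals.

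Let $f(h)=\E_h\int_0^\infty e^{-\alpha t}\varphi(h_t)\,dt$, with $\alpha>0$ and $\varphi$ bounded and Borel, and write $\Delta_if(h)=f(h^i)-f(h)$. Conditioning on the first switch shows that $f(h_t)$ is absolutely continuous between switches, with derivative $\alpha f-\varphi-\sum_i\lambda_i\Delta_if$. If $n^i$ counts firm $i$'s switches, then
\begin{equation}
f(h_t)=f(h)+\int_0^t(\alpha f-\varphi)(h_s)\,ds
+\sum_i\int_0^t\Delta_if(h_{s-})\bigl[dn^i_s-\lambda_i(h_s)\,ds\bigr].
\label{eq:dynkin}
\end{equation}
The last sum is a martingale, and we call $\alpha f-\varphi$ the \emph{drift} of $f$. The identity holds path by path, so it remains valid after a deviation. Applied to $V_i$, it shows that deviating to $\tilde\sigma_i$ changes firm $i$'s payoff by the expected discounted integral of $\rho(\tilde\sigma_i-\sigma_i)(\Delta_iV_i-F_{\bar a_i})$. Condition~\eqref{eq:eq} therefore rules out every profitable deviation.

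Let $p(h)$ be the average across firms of the probability of choosing $\HH$ at a revision opportunity. Define
\[
Y(h)=\E_h\int_0^\infty e^{-rt}\pi_\HH(X_t)\,dt,\qquad
v_\HH=\Pi_\HH,\qquad v_\Au=\Pi_\HH-F_\HH-\Psi_\HH.
\]
Thus $v_a(x)$ is the value along the recovery path of starting in mode $a$ and always choosing $\HH$. Call a count $K$ \emph{settled} if every revising firm chooses $\HH$ at every history with count at least $K$.

\begin{lemma}[Arbitrary profiles]
\label{lem:paths}
Fix $T$ and $\hat x\in(0,1)$, and write $x=X(h)$. The following hold for any strategy profile.
\begin{enumerate}
\item[(a)] We have $X_t=x^\Au_t+\rho\int_0^te^{-\rho(t-s)}p(h_s)\,ds+\xi_t$, where $\E_h\sup_{t\leq T}|\xi_t|=o(1)$. Hence $x^\Au_t+\xi_t\leq X_t\leq x^\HH_t+\xi_t$ and $Y(h)\leq\Pi_\HH(x)+o(1)$.
\item[(b)] If $K\leq\hat xN$ is settled, then from counts at least $K$ the share follows the recovery path, $Y=\Pi_\HH(x)+o(1)$, and $V_i=v_{a_i}(x)+o(1)$. If instead all firms choose $\Au$ at counts at most $K$, where $K\geq(1-\hat x)N$, then from those counts the share follows the automation path. In that case automated firms earn $\Pi_\Au(x)+o(1)$ and teams earn $\Pi_\Au(x)+\Psi_\Au(x)-F_\Au+o(1)$.
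\item[(c)] If $\Psi_\HH(x)\geq0$, every firm satisfies
\[
V_i(h)\leq v_{a_i}(x)-\beta\bigl[\Pi_\HH(x)-Y(h)\bigr]+o(1)\leq v_{a_i}(x)+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The share obeys $dX=[\rho(p-X)+\eps(1-2X)]\,dt+dZ$, where $Z$ is a martingale with $\E Z_T^2\leq(\rho+\eps)T/N$. Solving this linear equation and integrating by parts gives the representation, with $|\xi_t|\leq\eps T+2\sup_{s\leq T}|Z_s|$. Doob's inequality completes the argument.

(b) Let $x'=(1+\hat x)/2$. At counts in $[K,x'N)$, a switch is downward with probability at most $\eps/[\rho(1-x')]$. By the gambler's ruin bound, the count reaches $K-1$ before the share reaches $x'$ with probability at most $C\eps$. From a share of at least $x'$, we have $p=1$ until the count hits $K-1$. By (a), a hit within time $T$ requires $\sup_{t\leq T}|\xi_t|\geq x'-\hat x$, which has probability $o(1)$. So $p=1$ throughout $[0,T]$ with probability $1-o(1)$. A given firm experiences turnover in that interval with probability at most $\eps T$. The path and the payoffs follow, and the second case is symmetric.

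(c) The functions $w_a(t)=v_a(x^\HH_t)$ satisfy
\[
rw_a=\pi_a(x^\HH_t)+\dot w_a+\rho[w_{\bar a}-w_a-F_{\bar a}]_+,
\]
because $w_\HH-w_\Au-F_\HH=\Psi_\HH(x^\HH_t)\geq0$. Computing the expected change in $e^{-rt}w_{a_i}(t)$ then shows that firm $i$ would earn at most $v_{a_i}(x)+C\eps$ if its flow profits were evaluated at $x^\HH_t$. In either mode, Assumption~\ref{ass:main} gives
\[
\pi_a(X_t)\leq\pi_a(x^\HH_t)-\beta\bigl[\pi_\HH(x^\HH_t)-\pi_\HH(X_t)\bigr]+C[X_t-x^\HH_t]_+.
\]
Integrate and apply (a).
\end{proof}

\section{Most firms are price takers}

In this section and the next, the profiles are equilibria. Let $U_a(h)$ be the value of a hypothetical outsider who faces the equilibrium market, has no effect on it, and is free of turnover:
\[
U_a(h)=\E_h\int_0^\infty e^{-(r+\rho)t}\bigl[\pi_a(X)+\rho\max\{U_a,U_{\bar a}-F_{\bar a}\}\bigr](h_t)\,dt.
\]
The right side is a contraction on pairs of bounded Borel functions, so there is a unique solution, bounded by $\max_{a,x}|\pi_a(x)|/r$. Put $g_a=U_{\bar a}-U_a-F_{\bar a}$. The drift of $U_a$ is $rU_a-\pi_a-\rho[g_a]_+$, so $U_\HH\geq Y$. The gap $D=U_\HH-U_\Au$ satisfies
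\begin{equation}
D(h)=\E_h\int_0^\infty e^{-(r+\rho)t}\bigl[G(X)+\rho\min\{F_\HH,\max\{D,-F_\Au\}\}\bigr](h_t)\,dt.
\label{eq:D}
\end{equation}
Together with Lemma~\ref{lem:paths}(a), this gives, at every history,
\begin{equation}
g_\HH\leq-\Psi_\Au(X)+o(1),\qquad g_\Au\leq\Psi_\HH(X)+o(1).
\label{eq:g}
\end{equation}
Measure firm $i$'s departure from price taking by $q_i=[g_{a_i}]_+-\sigma_ig_{a_i}\geq0$, and let $\bar q$ be the average of the $q_i$.

\begin{lemma}[Negligibility on average]
\label{lem:small}
We have
\[
\frac1N\sum_i|V_i(h)-U_{a_i}(h)|=o(1),\qquad
R(h)\equiv\E_h\int_0^\infty e^{-rt}\bar q(h_t)\,dt=o(1).
\]
The second estimate also holds, for the same function $\bar q$, when the expectation is taken under any unilateral deviation.
\end{lemma}

\begin{proof}
Let $\iota_i=|\Delta_iU_\HH|+|\Delta_iU_\Au|$. For $f=U_a$, the martingale in~\eqref{eq:dynkin} is bounded by $C_T$ on $[0,T]$, and its second moment is $\E_h\int_0^T\sum_i\lambda_i(\Delta_iU_a)^2dt$. Since $\lambda_i\geq\eps$, the Cauchy--Schwarz inequality gives
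\[
\frac1N\sum_i\E_h\int_0^T\iota_i\,dt\leq C_T(\eps N)^{-1/2}.
\]

Choose a strategy $\tilde\sigma_i$ for each firm, with intensity $\tilde\lambda_i$, and let $\E^i_h$ denote expectation when $i$ alone uses it. On $[0,T]$, the likelihood ratio relative to equilibrium is $\exp\int_0^T(\lambda_i-\tilde\lambda_i)\,dt$ times the product of $\tilde\lambda_i/\lambda_i$ over $i$'s switches \citep[Chapter~VI]{bremaud1981}. It is at most $e^{\rho T}(1+\rho/\eps)^m$ if $i$ switches at most $m$ times. Under the deviation, more switches occur with probability at most $(\rho+\eps)T/m$. Therefore
\begin{equation}
\frac1N\sum_i\E^i_h\int_0^\infty e^{-rt}\iota_i\,dt
\leq\frac{C_T(1+\rho/\eps)^m}{\sqrt{\eps N}}+\frac{CT}m+Ce^{-rT}.
\label{eq:influence}
\end{equation}
Take the limit along the sequence, then let $m\to\infty$, and then $T\to\infty$. The left side is $o(1)$.

Now follow the process $U_{a_i(h_t)}(h_t)$ under $i$'s deviation. By~\eqref{eq:dynkin}, its drift in mode $a$ is
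\[
rU_a-\pi_a-\rho[g_a]_+-\lambda_i\Delta_iU_a
+\tilde\lambda_i\bigl(U_{\bar a}-U_a+\Delta_iU_{\bar a}\bigr).
\]
The payoff from $\tilde\sigma_i$ is consequently
\[
U_{a_i}(h)-\rho\,\E^i_h\int_0^\infty e^{-rt}\bigl([g_{a_i}]_+-\tilde\sigma_ig_{a_i}\bigr)dt+e_i,
\qquad
|e_i|\leq C\eps+C\,\E^i_h\int_0^\infty e^{-rt}\iota_i\,dt.
\]
By~\eqref{eq:influence}, the average of $|e_i|$ is $o(1)$. Taking $\tilde\sigma_i=\mathbf 1\{g_{a_i}>0\}$ gives $V_i\geq U_{a_i}-|e_i|$. Taking $\tilde\sigma_i=\sigma_i$ gives $V_i=U_{a_i}-\rho\E_h\int_0^\infty e^{-rt}q_i\,dt+e_i'$, where the average of $|e_i'|$ is also $o(1)$. Since $q_i\geq0$, both estimates follow.

Finally, applying~\eqref{eq:dynkin} to $R$ gives
\[
\E^i_h\int_0^\infty e^{-rt}\bar q\,dt
=R(h)+\E^i_h\int_0^\infty e^{-rt}(\tilde\lambda_i-\lambda_i)\Delta_iR\,dt
\leq(1+\rho/r)\sup R.\qedhere
\]
\end{proof}

\begin{lemma}[Aggregate movement]
\label{lem:move}
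Fix $T$ and $y\in[0,1]$.
\begin{enumerate}
\item[(a)] If $\Psi_\Au(y)>0$, then $\E_h\sup_{t\leq T}(X_0-X_t)=o(1)$ from histories with $X\geq y-1/N$. This also holds under any unilateral deviation.
\item[(b)] If $\Psi_\HH(y)<0$, then $\E_h\sup_{t\leq T}(X_t-X_0)=o(1)$ from histories with $X\leq y$.
\item[(c)] Suppose switching costs are zero, and fix $\delta>0$. If $D\leq-\delta$ before a stopping time $\tau$, then $\E_h\sup_{t\leq\tau\wedge T}|X_t-x^\Au_t|=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose $y'<y$ and $c>0$ with $\Psi_\Au\geq2c$ on $[y',1]\cap[0,1]$. By~\eqref{eq:g}, eventually $q_i\geq c\sigma_i$ for every firm with a team whenever $X\geq y'$. Up to time $T$ or the first passage below $y'$, the fall in $X$ is thus at most
\[
\frac\rho c\int_0^T\bar q\,dt+\Bigl(\eps+\frac\rho N\Bigr)T+\sup_{t\leq T}|Z_t|,
\]
where $\rho/N$ allows for a deviator. This bound has expectation $o(1)$ by Lemma~\ref{lem:small}. Passage below $y'$ by time $T$ therefore has probability $o(1)$, which proves (a). Part (b) is symmetric. In (c), we have $\bar q\geq\delta p$ before $\tau$, so the claim follows from Lemmas~\ref{lem:paths}(a) and~\ref{lem:small}.
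\end{proof}

\section{The induction}

Fix $x_0<1$ with $\gamma_0=\Psi_\HH(x_0)>0$. By Lemma~\ref{lem:paths}(c), under any profile, every automated firm at a share $x\geq x_0-1/N$ satisfies
\begin{equation}
V_i(h)\leq\Pi_\HH(x)-F_\HH-\gamma_0+o(1).
\label{eq:cap}
\end{equation}

\begin{lemma}[Starting point]
\label{lem:base}
If $\Psi_\Au(1)>0$, there is $\bar x\in(x_0,1)$ such that $\lceil\bar xN\rceil$ is eventually settled.
\end{lemma}

\begin{proof}
Choose $\bar x$ so close to one that $\Psi_\Au(\bar x)>0$ and $[\pi_\HH(1)-\pi_\HH(\bar x)]/r\leq\gamma_0/2$. At a share of at least $\bar x$, a firm with a team can deviate to always choosing $\HH$. By Lemma~\ref{lem:move}(a), its equilibrium payoff is therefore at least
\[
\pi_\HH(\bar x)/r-o(1)\geq\pi_\HH(1)/r-\gamma_0/2-o(1).
\]
Since $\Pi_\HH\leq\pi_\HH(1)/r$, comparison with~\eqref{eq:cap} shows that a revising firm in either mode strictly prefers $\HH$ at these shares.
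\end{proof}

The next lemma turns approximate payoff bounds into an exact statement about behavior. This is why errors do not accumulate across counts.

\begin{lemma}[One firm at a time]
\label{lem:step}
Fix $\bar x<1$ and $\gamma>0$. Eventually the following holds for every count $K$ with $x=K/N\in[x_0,\bar x]$ and for either choice of $B\in\{Y,U_\HH\}$. Suppose $K+1$ is settled and
\begin{equation}
V_j(h^j)-F_\Au\leq(1-x)\Pi_\HH(x)+xB(h^j)-\gamma
\label{eq:exit}
\end{equation}
for every history $h$ with count $K$ and every firm $j$ with a team at $h$. Then $K$ is settled.
\end{lemma}

\begin{proof}
\emph{Step 1: automated firms rebuild.} By Lemma~\ref{lem:paths}(b), rebuilding at count $K$ yields $\Pi_\HH(x)-F_\HH+o(1)$. This exceeds the bound~\eqref{eq:cap} on the value of staying automated. Upward switches therefore occur at total rate at least $\rho(N-K)\geq\rho(1-\bar x)N$ at every history with count $K$. If $K=0$, the proof is complete.

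\emph{Step 2: the worst continuation is almost a recovery.} By Lemma~\ref{lem:small} and $U_\HH\geq B$, there is a sequence $\delta_N\to0$ such that, at each history, all but at most $\delta_NN$ firms with teams satisfy $V_i\geq B-\delta_N$. Call those that do \emph{ordinary} at that history. Define the loss $L(h)=\Pi_\HH(x)-B(h)$, and let $L^*$ be its supremum over histories with count $K$.

If an ordinary firm $j$ has $\sigma_j(h)>0$ at such a history, then
\[
\Pi_\HH(x)-L^*-\delta_N\leq V_j(h)\leq V_j(h^j)-F_\Au\leq\Pi_\HH(x)-xL(h^j)-\gamma.
\]
Eventually, therefore,
\begin{equation}
xL(h^j)\leq L^*-\gamma/2.
\label{eq:contract}
\end{equation}

Start at any history $h$ with count $K$, and let $\tau$ be the time of the first switch. Step 1 gives $\E_h\tau=o(1)$. Since $B$ has bounded drift, $L(h)=\E_hL(h_\tau)+o(1)$. Conditional on its date, the switch is of one of three kinds.
\begin{itemize}
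\item It is upward. Then $L(h_\tau)\leq o(1)$, because $K+1$ is settled and $B\geq Y$.
\item It is a chosen switch by an ordinary firm. Such switches have total rate at most $\rho K$, against at least $\rho(N-K)$ for upward switches. Their probability is thus at most $x$, and~\eqref{eq:contract} applies.
\item It is any other downward switch. This has probability at most $(\eps+\rho\delta_N)/[\rho(1-\bar x)]=o(1)$.
\end{itemize}
As $L$ is bounded, taking the supremum over $h$ gives $L^*\leq[L^*-\gamma/2]_++o(1)$. Hence $L^*\leq o(1)$.

\emph{Step 3: every firm keeps its team.} An ordinary firm at count $K$ now earns at least $\Pi_\HH(x)-o(1)$. By~\eqref{eq:cap}, it does not choose to automate. The first switch from any history with count $K$ is therefore upward with probability $1-o(1)$. Each $V_i$ has bounded drift, so Lemma~\ref{lem:paths}(b) implies that \emph{every} firm with a team at count $K$ earns $\Pi_\HH(x)+o(1)$. By~\eqref{eq:cap} again, none chooses to automate.
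\end{proof}

When $\Psi_\Au(1)>0$, Lemmas~\ref{lem:base} and~\ref{lem:step} reduce certainty of recovery to one task: verifying~\eqref{eq:exit}, for some fixed $\gamma>0$, at all counts in $[x_0N,\bar xN]$. Downward induction on $K$ then settles $\lceil x_0N\rceil$. The choice of $B$ may vary with $K$.

\section{Proofs of the results}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
Against a common Markov rule, a firm faces a discounted decision problem with finitely many states. The rules that attain the maximum in its Bellman equation at every state form a nonempty convex set, and this correspondence has a closed graph. Kakutani's theorem gives a Markov equilibrium.

For part 1, apply the same argument with firms constrained to choose $\HH$ at counts of at least $\lceil x_0N\rceil$. The fixed point satisfies~\eqref{eq:eq} at all lower counts. At the constrained counts, Lemma~\ref{lem:paths}(b) and~\eqref{eq:cap} make $\HH$ strictly optimal, so the profile is an equilibrium.

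The first claim in part 2 is Lemma~\ref{lem:move}(b). With zero costs, choose $y>x_0$ with $\Phi_\HH(y)<0$. The share stays below $y$ on $[0,T]$ with probability $1-o(1)$. There $D\leq\Phi_\HH(y)+o(1)$ by~\eqref{eq:g}, so Lemma~\ref{lem:move}(c) applies.

For part 3, use Lemma~\ref{lem:paths}(b) with $K=N$. Up to $o(1)$, automating gains $-\Psi_\Au(X)\geq-\Psi_\Au(1)>0$, while rebuilding gains $\Psi_\Au(X)-F_\Au-F_\HH\leq\Psi_\Au(1)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis implies $\Psi_\Au(1)>0$. We verify~\eqref{eq:exit} with $B=Y$ and $\gamma=\frac12\min\{\gamma_0,\Psi_\Au(\beta)\}$. Recall that $Y(h^j)\leq\Pi_\HH(x)+o(1)$.

If $x\leq\beta$, Lemma~\ref{lem:paths}(c) gives
\begin{align*}
V_j(h^j)-F_\Au&\leq(1-\beta)\Pi_\HH(x)+\beta Y(h^j)-\gamma_0+o(1)\\
&\leq(1-x)\Pi_\HH(x)+xY(h^j)-\gamma_0+o(1).
\end{align*}

If $x>\beta$, drop firm $j$'s future switching costs and write $F_\Au=\int_0^\infty e^{-rt}rF_\Au\,dt$ to obtain
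\[
V_j(h^j)-F_\Au\leq Y(h^j)-\E_{h^j}\int_0^\infty e^{-rt}\mathbf 1\{a_j=\Au\}\bigl[G(X_t)+rF_\Au\bigr]dt.
\]
By Lemma~\ref{lem:move}(a), the bound remains valid, up to $o(1)$, with $G(\beta)$ in place of $G(X_t)$. Monotonicity of $G$ gives $G(\beta)+rF_\Au\geq(r+\rho)\Psi_\Au(\beta)>0$. Firm $j$'s expected discounted time in mode $\Au$ is at least $1/(r+\rho+\eps)$. Hence
\begin{align*}
V_j(h^j)-F_\Au&\leq Y(h^j)-\Psi_\Au(\beta)+o(1)\\
&\leq(1-x)\Pi_\HH(x)+xY(h^j)-\Psi_\Au(\beta)+o(1).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:anon}]
We have $\Psi_\Au(1)=\Omega(1)>0$. For $x\leq\beta$, the first case of the preceding proof verifies~\eqref{eq:exit}. Let $x\in(\beta,\bar x]$. In an anonymous equilibrium, all automated firms have the same payoff at a given history, and there are at least $(1-\bar x)N$ of them. Lemma~\ref{lem:small} thus gives
\begin{equation}
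V_j(h^j)=U_\Au(h^j)+o(1).
\label{eq:anon}
\end{equation}
We now have two bounds. The first uses Lemma~\ref{lem:paths}(c) and $Y\leq U_\HH$, and the second uses~\eqref{eq:anon} and~\eqref{eq:g}:
\begin{align*}
V_j(h^j)-F_\Au&\leq(1-\beta)\Pi_\HH(x)+\beta U_\HH(h^j)-[\Psi_\HH(x)+F_\HH+F_\Au]+o(1),\\
V_j(h^j)-F_\Au&\leq U_\HH(h^j)-\Psi_\Au(x)+o(1).
\end{align*}
Average them with weights $1-\omega(x)$ and $\omega(x)$. The resulting bound is $(1-x)\Pi_\HH(x)+xU_\HH(h^j)-\Omega(x)+o(1)$. Since $\Omega$ is continuous and positive on $[x_0,1]$, this verifies~\eqref{eq:exit} with $B=U_\HH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markov}, part 1]
We have $\Phi_\Au(1)=\Lambda(1)>0$. In a Markov equilibrium, $U_a$ and $D$ depend only on the count. Since $U_\Au-xU_\HH=(1-x)U_\Au-xD$, equation~\eqref{eq:anon} reduces~\eqref{eq:exit} with $B=U_\HH$ to the following bound, uniformly over $x=K/N\in[x_0,\bar x]$:
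\begin{equation}
(1-x)U_\Au(K-1)-xD(K-1)\leq(1-x)\Pi_\HH(x)-\min\{(1-x)\Phi_\HH(x),\Lambda(x)\}+o(1).
\label{eq:markov}
\end{equation}
By compactness, it suffices to prove~\eqref{eq:markov} along sequences on which $K/N$ converges. Let $x>0$ now denote the limit.

\emph{Step 1: an interval cannot be crossed in both directions.} The count is an irreducible birth--death chain, so it is reversible with respect to its stationary law $\nu$. Represent it as a discrete-time chain $Q$ run at Poisson rate $N(\rho+1)$. The Carne--Varopoulos inequality for reversible chains \citep{carne1985} states here that
\[
Q^s(k,k')\leq2\sqrt{\nu(k')/\nu(k)}\;e^{-|k-k'|^2/(2s)}.
\]
Fix $T$ and $\zeta>0$. With probability $1-o(1)$, at most $C_TN$ steps occur by time $T$. If $|k-k'|\geq\zeta N$ and $\nu(k')\leq\nu(k)$, summing the inequality over $s\leq C_TN$ shows that the chain travels from $k$ to $k'$ by time $T$ with probability $o(1)$. So for any two counts at least $\zeta N$ apart, the smaller of the two crossing probabilities is $o(1)$.

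\emph{Step 2: a decline that gets under way does not stop.} Fix $\delta>0$, and let $\mathcal S=\{k:D(k)\geq-\delta\}$. Start at $K-1$ and let $\tau$ be the hitting time of $\mathcal S$. We claim that $\Prob(\eta<\tau\leq T)\to0$ for all $0<\eta<T$.

Suppose this probability stays bounded away from zero on a subsequence. By Lemma~\ref{lem:move}(c), the share follows $xe^{-\rho t}$ until $\tau\wedge T$. On the event in question, except with probability $o(1)$, the chain therefore enters $\mathcal S$ at its largest element $k$ below $K-1$. Passing to a further subsequence, $k/N\to y\in(0,x)$. By the strong Markov property, every subinterval of $[k,K-1]$ is crossed downward within time $T$ with probability bounded away from zero. By Step 1, any such subinterval of length at least $\zeta N$ is crossed upward within any fixed time with probability $o(1)$.

This has two consequences. First, the share started from count $k$ stays below $y+\zeta$ on bounded horizons with probability $1-o(1)$, for every $\zeta>0$. Equation~\eqref{eq:D} gives $D(k)\leq G(y)/(r+\rho)+o(1)$, and hence $G(y)\geq-(r+\rho)\delta$.

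Second, let $y'=(x+y)/2$ and $k'=\lfloor y'N\rfloor$. From $k'$, the chain reaches $K-1$ within any fixed time with probability $o(1)$. No count in $(k,K-1]$ belongs to $\mathcal S$. By Lemma~\ref{lem:move}(c), the share thus follows $y'e^{-\rho t}$ until the count hits $k$, at a time converging in probability to $s=\rho^{-1}\ln(y'/y)$. Stopping~\eqref{eq:D} there gives
\[
D(k')=\int_0^se^{-(r+\rho)t}G(y'e^{-\rho t})\,dt+e^{-(r+\rho)s}D(k)+o(1).
\]
For $t<s$ we have $G(y'e^{-\rho t})>G(y)\geq-(r+\rho)\delta$, and $D(k)\geq-\delta$. Hence $\liminf D(k')>-\delta$, which contradicts $k'\notin\mathcal S$ and proves the claim.

\emph{Step 3: payoffs.} Since $g_\Au=D<0$ before $\tau$, stopping at $\tau'=\tau\wedge T$ gives
\begin{align*}
U_\Au(K-1)&=\E\Bigl[\int_0^{\tau'}e^{-rt}\pi_\Au(X_t)\,dt+e^{-r\tau'}U_\Au(h_{\tau'})\Bigr],\\
D(K-1)&=\E\Bigl[\int_0^{\tau'}e^{-(r+\rho)t}G(X_t)\,dt+e^{-(r+\rho)\tau'}D(h_{\tau'})\Bigr].
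\end{align*}
Consider $1-x$ times the first bracket minus $x$ times the second. By Step 2, with probability $1-o(1)$ either $\tau\leq o(1)$ or $\tau>T$.

In the first event, $X_\tau=x+o(1)$ in probability and $D(h_\tau)\geq-\delta$. As in~\eqref{eq:anon}, $U_\Au(h_\tau)$ is within $o(1)$ of an automated firm's payoff, which Lemma~\ref{lem:paths}(c) bounds. The combination is at most $(1-x)[\Pi_\HH(x)-\Phi_\HH(x)]+\delta+o(1)$.

In the second event, the share follows the automation path until $T$. Up to $Ce^{-rT}+o(1)$, the combination equals
\[
(1-x)\Pi_\Au(x)-x\Phi_\Au(x)=(1-x)\Pi_\HH(x)-\Lambda(x).
\]
Taking expectations, and then letting $\delta\to0$ and $T\to\infty$, proves~\eqref{eq:markov}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markov}, part 2]
By continuity, choose $x\in(x_0,1)$ with $\Lambda(x)<0$. The Bellman equation in the proof of Lemma~\ref{lem:paths}(c) and monotonicity of $\pi_\Au$ give $\Pi_\HH(x)>v_\Au(x)\geq\Pi_\Au(x)$. Hence $\Phi_\Au(x)<0$.

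Let $k=\lfloor xN\rfloor$, and let each firm choose $\HH$ exactly when at least $k$ other firms have teams. All firms then choose $\HH$ at counts above $k$ and $\Au$ at counts below $k$, so Lemma~\ref{lem:paths}(b) gives the paths and payoffs there. Write $V_a(K)$ for the payoff in mode $a$ at count $K$. At count $k$ every revising firm switches, so the next switch is upward with probability $1-k/N$. Thus
\[
V_\HH(k)=(1-x)\Pi_\HH(x)+x[\Pi_\Au(x)+\Phi_\Au(x)]+o(1)=\Pi_\Au(x)+\Lambda(x)+o(1).
\]
A firm that sees $n$ other teams gains $V_\HH(n+1)-V_\Au(n)$ by choosing $\HH$. For $n\geq k$, this is at least $\Phi_\HH(x)-o(1)>0$, by Lemma~\ref{lem:paths}(b) and (c). For $n=k-1$, it is $\Lambda(x)+o(1)<0$. For $n<k-1$, it is at most $\Phi_\Au(x)+o(1)<0$. The rule is therefore an equilibrium, and eventually $x_0N\leq k-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Choose $x^*\in(\beta,\beta')$, zero switching costs, $G(x)=x-x^*$, and $\pi_\Au(x)=\beta x/(1-\beta)$. Then $\pi_\Au-\beta\pi_\HH$ is constant, and
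\[
x^E_\HH=x^*-\frac{\rho(1-x^*)}{r+\rho},\qquad x^E_\Au=x^*+\frac{\rho x^*}{r+\rho}.
\]
Direct integration at $x=x^E_\HH$ gives
\[
\Lambda(x)=\frac{\rho}{r(r+\rho)(r+2\rho)}
\left\{(1-x)\Bigl[\frac{\beta(r+2\rho)}{1-\beta}+\rho(1-x)\Bigr]-rx\right\}.
\]
As $\rho\to0$ with $r$ fixed, both thresholds tend to $x^*$, and the expression in braces tends to $r(\beta-x^*)/(1-\beta)<0$. For small $\rho$ we thus have $\Psi_\Au(\beta')>0$, while $\Phi_\HH(x_0)>0>\Lambda(x_0)$ for all $x_0$ slightly above $x^E_\HH$. Theorem~\ref{thm:markov} gives equilibria that automate from these shares.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Part 2 follows from Proposition~\ref{prop:basic} and Lemma~\ref{lem:paths}(b). For part 1, the functions $\Psi_\HH$ and $\Psi_\Au$ are affine with a common slope. With zero costs their algebraic zeros differ by $\rho/(r+\rho)$, so $\Psi_\Au(1)>0$ implies $x^E_\HH<r/(r+\rho)$. Either hypothesis therefore gives $\Psi_\HH(\beta)\geq0$. On $[\beta,1]$, the function $\Omega$ is affine, nonnegative at $\beta$, and positive at $1$. It is also positive at every $x\in[x_0,\beta]$, where $\Omega\geq\Psi_\HH>0$. Proposition~\ref{prop:anon} applies.
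\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:efficient}]
By Lemma~\ref{lem:paths}(b), firm $i$ earns $v_{a_i}(X)+o(1)$. By Lemma~\ref{lem:paths}(c), no profile gives it more than $v_{a_i}(X)+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hetero}]
Rescale each type's profits and switching costs, and shift its profits by a constant, so that $\pi_\HH$ is common to all types. This preserves the equilibria and the hypotheses, and it makes $Y$ and $\Pi_\HH$ independent of type. Define $v_a$, $U_a$, and $g_a$ separately for each type.

Lemma~\ref{lem:paths} and inequality~\eqref{eq:g} hold type by type. The second-moment bound in Lemma~\ref{lem:small} is now summed over finitely many types, which changes only its constant. In Lemma~\ref{lem:move}(a), inequality~\eqref{eq:cap}, and Lemma~\ref{lem:base}, take the minimum across types of $\Psi_\Au$ and of $\Psi_\HH(x_0)$.

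Lemma~\ref{lem:step} holds with $B=Y$, because every type has $U_\HH\geq Y$ and the loss $L$ is common to all types. The proof of Theorem~\ref{thm:main} verifies~\eqref{eq:exit} for each firm using only its own profits and costs, so the induction goes through.
\end{proof}

\end{document}
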